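\documentclass[reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rinf}{\mathfrak R_{\infty}}

\begin{document}
\allowdisplaybreaks

\begin{flushleft}
{\Large {\bf A short proof of Sato's theorem on limits of ranges of
iterated stochastic integral mappings}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent {\bf Abstract}. For three families of stochastic integral mappings
of infinitely divisible distributions on $\R^d$, Sato identified the
distributions that lie in the range of every iterate. We prove his theorem by
one direct argument for all three families. A product formula for finite
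differences shows that the weighted tails of the L\'evy measure are completely
monotone on the logarithmic scale. The conditions of mean $0$ and weak mean $0$
come from dominated convergence. The proof needs no prior description of the
domains or ranges of these mappings, no injectivity, and no commutation of
mappings.

\medskip
\noindent {\small {\it Short title}. A short proof of Sato's theorem}

\bigskip
\section{Introduction}

Write $ID$ for the set of infinitely divisible distributions on $\R^d$. The
triplet $(A_\mu,\nu_\mu,\gamma_\mu)$ of $\mu\in ID$ is taken with respect to the
following form of the cumulant function:
\begin{equation}\label{LK}
C_\mu(z)=-\tfrac12\langle z,A_\mu z\rangle+\int_{\R^d}\bigl(e^{i\langle z,x\rangle}-1
-i\langle z,x\rangle1_{\{|x|\leq1\}}\bigr)\nu_\mu(dx)+i\langle\gamma_\mu,z\rangle .
\end{equation}
Given $\rho\in ID$, let $X^{(\rho)}$ be a L\'evy process whose law at time $1$ is
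$\rho$, and let $f$ be locally square-integrable on $[0,\infty)$. If
$\int_0^T f(s)\,dX_s^{(\rho)}$ converges in probability as $T\to\infty$, we write
$\rho\in\mathfrak D(\Phi_f)$ and call the law of the limit $\Phi_f\rho$. An
equation $\Phi_f\rho=\mu$ always includes the assertion
$\rho\in\mathfrak D(\Phi_f)$. The iterate $\Phi_f^n$ acts on those $\rho$ to which
$\Phi_f$ can be applied $n$ times in succession. Its range $\mathfrak R(\Phi_f^n)$
decreases with $n$ to
\[
\Rinf(\Phi_f)=\bigcap_{n\geq1}\mathfrak R(\Phi_f^n).
\]
The choice $f(s)=e^{-s}$ gives the class $L_\infty$ of completely
selfdecomposable distributions of Urbanik (1973) and Sato (1980). Jurek (2004)
and Maejima and Sato (2009) found the same limit for many other $f$. Sato (2011)
determined the limit for three families $\bar\Phi_{p,\alpha}$,
$\Lambda_{q,\alpha}$, and $\Psi_\alpha$, defined in Section 2, for which it can be
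smaller. Our purpose is to give a simpler proof of his result, which is the
following.

\begin{thm}[Sato (2011), Theorem 1.1]\label{main}
Let $-\infty<\alpha<2$, $p\geq1$, and $q>0$, with $q=1$ when $\alpha=1$. For $\Phi$
equal to any of $\bar\Phi_{p,\alpha}$, $\Lambda_{q,\alpha}$, and $\Psi_\alpha$, the
class $\Rinf(\Phi)$ is
\begin{enumerate}
\item[(i)] $L_\infty$, when $\alpha\leq0$;
\item[(ii)] $L_\infty^{(\alpha,2)}$, when $0<\alpha<1$;
\item[(iii)] $\{\mu\in L_\infty^{(1,2)}\colon \mu\text{ has weak mean }0\}$,
when $\alpha=1$;
\item[(iv)] $\{\mu\in L_\infty^{(\alpha,2)}\colon \mu\text{ has mean }0\}$,
when $1<\alpha<2$.
\end{enumerate}
\end{thm}

The terms have the same meaning as in Sato's paper. Let $S$ be the unit sphere
of $\R^d$ and $0\leq a<2$. The class $L_\infty^{(a,2)}$ consists of those
$\mu\in ID$ for which
\begin{equation}\label{mix}
\nu_\mu(B)=\int_{(a,2)}\Gamma_\mu(d\beta)\int_S\lambda_\beta(d\xi)
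\int_0^\infty 1_B(r\xi)\,r^{-\beta-1}dr,\qquad B\text{ Borel},
\end{equation}
with a measurable family $\{\lambda_\beta\}$ of probability measures on $S$ and a
measure $\Gamma_\mu$ that integrates $\beta^{-1}+(2-\beta)^{-1}$. This
integrability says exactly that the right-hand side is a L\'evy measure, and it
makes $\Gamma_\mu$ finite. The class $L_\infty$ is $L_\infty^{(0,2)}$.

Weak mean $m$, a notion of Sato (2010), means that
$\int_{1<|x|\leq R}x\,\nu_\mu(dx)$ converges as $R\to\infty$ and that \eqref{LK}
holds with $m$ in place of $\gamma_\mu$ and with the integral replaced by
$\lim_{R\to\infty}\int_{|x|\leq R}(e^{i\langle z,x\rangle}-1-i\langle z,x\rangle)
\nu_\mu(dx)$. Subtracting the two formulas, we see that this amounts to
\begin{equation}\label{wm}
\gamma_\mu+\int_{1<|x|\leq R}x\,\nu_\mu(dx)\to m\qquad(R\to\infty).
\end{equation}
The ordinary mean exists exactly when $\int_{|x|>1}|x|\,\nu_\mu(dx)<\infty$, and
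then it equals the limit in \eqref{wm} (Sato (1999), Section 25). In particular,
weak mean and mean agree on $L_\infty^{(\alpha,2)}$ for $\alpha>1$, because there
\begin{equation}\label{mom}
\int_{|x|>1}|x|\,\nu_\mu(dx)=\int_{(\alpha,2)}(\beta-1)^{-1}\Gamma_\mu(d\beta)<\infty .
\end{equation}

In Section 2 we define the mappings, review earlier work, and state the general
facts that we use. The proof occupies Section 3. Section 4 applies it to two
further families, and Section 5 comments on the hypotheses.

\section{Known results}

Fix $\alpha<2$. To $\bar\Phi_{p,\alpha}$, $\Lambda_{q,\alpha}$, and $\Psi_\alpha$
correspond, in this order, the functions
\begin{equation}\label{k}
k(t)=\frac{(1-t)^{p-1}}{\Gamma(p)}1_{(0,1)}(t),\quad
k(t)=\frac{(-\log t)^{q-1}}{\Gamma(q)}1_{(0,1)}(t),\quad k(t)=e^{-t}
\end{equation}
on $(0,\infty)$. In each case put
\[
\tau(dt)=t^{-\alpha-1}k(t)\,dt,\qquad g(t)=\tau((t,\infty)),\qquad
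M(\beta)=\int_0^\infty t^\beta\,\tau(dt).
\]
The mapping in question is $\Phi=\Phi_f$, where $f$ is the inverse function of $g$
on $(0,g(0+))$ and vanishes on $[g(0+),\infty)$. Thus $t=f(s)$ carries Lebesgue
measure on $(0,g(\varepsilon))$ to the restriction of $\tau$ to
$(\varepsilon,\infty)$, and $\int_0^\infty f(s)^2ds=M(2)<\infty$.

The proof in Sato (2011) starts from descriptions of the domains and ranges of
$\bar\Phi_{p,\alpha}$ and $\Psi_\alpha$. These were obtained in Sato (2006, 2010)
and involve the theory of functions monotone of order $p$. The assertion for
$\Lambda_{q,\alpha}$, $\alpha\neq1$, is drawn from Sato (2010). The other two
families are compared with that one through a commutation lemma, which needs
injectivity and a compactness argument. Four ranges of $\alpha$ are then examined,
and at $\alpha=1$ the mappings $\Psi_1$ and $\bar\Phi_{p,1}$ need different
arguments.

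We use none of those results, but we keep two ideas from earlier work. One is to
apply Bernstein's theorem to the L\'evy measure on the logarithmic scale. It goes
back to Sato (1980). Section 4 of Maejima and Sato (2009), which follows an idea of
Jurek (2004), uses the weighted tail of our Lemma \ref{upper} in the case
$\alpha=-1$, $p=1$. The other idea, taken from Sato (2011), is to construct a
preimage by dividing $\Gamma_\mu(d\beta)$ by $M(\beta)$. Also, the conclusion of
our Lemma \ref{loc} is in substance contained in Sato's descriptions of domains
and ranges. The simplification lies in the identities \eqref{diff} and
\eqref{key}, which take the place of those descriptions and of the comparison
between families.

Sato (2011) ends with a list of kernels, not covered by his theorem, whose limit
classes were unknown. The preprint of Zhao (2026) announces their determination,
in some cases by passing to a product of several scale factors that has a
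decreasing density. Property (K2) below is a device of the same kind. We have seen
only Zhao's summary of these results, not the proofs, and we do not rely on them.

Three general facts will be used. The first is the formula for the triplet of an
improper stochastic integral. For a L\'evy measure $\nu$ let
\[
(U\nu)(B)=\int_0^\infty\tau(dt)\int_{\R^d}1_B(tx)\,\nu(dx).
\]

\begin{prop}\label{trip}
For $\rho,\mu\in ID$, we have $\Phi\rho=\mu$ if and only if
\begin{equation}\label{Anu}
A_\mu=M(2)A_\rho,\qquad \nu_\mu=U\nu_\rho,
\end{equation}
and $\gamma_\varepsilon\to\gamma_\mu$ as $\varepsilon\downarrow0$, where
\begin{equation}\label{gam}
\gamma_\varepsilon=\int_\varepsilon^\infty t\,\tau(dt)\Bigl(\gamma_\rho+\int_{\R^d}
x\bigl(1_{\{|tx|\leq1\}}-1_{\{|x|\leq1\}}\bigr)\nu_\rho(dx)\Bigr).
\end{equation}
\end{prop}

Here $\gamma_\varepsilon$ is the location parameter of
$\int_0^{g(\varepsilon)}f(s)\,dX_s^{(\rho)}$. The proposition is the criterion
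valid for an arbitrary integrand, written in the variable $t=f(s)$. See
Proposition 3.18 of Sato (2010) or, with another centering function, Theorems 3.5
and 3.10 of Sato (2007).

\begin{prop}[Bernstein's theorem]\label{bern}
Suppose that $H\colon\R\to[0,\infty)$ satisfies
$\sum_{j=0}^n(-1)^j\binom nj H(u+jh)\geq0$ for all $u\in\R$, $h>0$, and $n\geq1$,
and that $H(u)\to0$ as $u\to\infty$. Then there is a unique measure $N$ on
$(0,\infty)$ such that $H(u)=\int e^{-bu}N(db)$ for all $u\in\R$.
\end{prop}

Chapter IV of Widder (1941) gives a representing measure on $[0,\infty)$ for each
half-line $u>u_0$. These measures coincide by uniqueness of Laplace transforms,
and their mass at $0$ is $H(\infty)=0$.

\begin{prop}\label{bim}
For each Borel set $D\subset S$ let $N_D$ be a finite measure on a fixed open
interval, and let $D\mapsto N_D$ be countably additive. Then
$N_D(d\beta)=\lambda_\beta(D)N_S(d\beta)$ for some measurable family
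$\{\lambda_\beta\}$ of probability measures on $S$.
\end{prop}

This is the extension of a positive bimeasure to the product space (Berg et al.\
(1984), Chapter 2, Theorem 1.10), followed by disintegration.

\section{Proof of Theorem 1.1}

Let $\Phi$ be as in the theorem, and put $a=\alpha\lor0$ and $K(y)=k(e^{-y})$ for
$y\in\R$. The word ``increasing'' is meant in the wide sense. The first lemma
lists all that we need to know about $k$.

\begin{lem}\label{ker}
The following hold.
\begin{enumerate}
\item[(K1)] $0<M(\beta)<\infty$ for all $\beta>\alpha$.
\item[(K2)] Some convolution power $J=K^{*\ell}$, $\ell\geq1$, is finite and
increasing on $\R$, with $J(-\infty)=0$.
\item[(K3)] If $\alpha\geq1$, then $\liminf_{t\downarrow0}t^{1-\alpha}k(t)>0$.
\item[(K4)] If $\alpha=1$, then
$\kappa=\int_0^\infty|k(t)-c1_{(0,1)}(t)|\,t^{-1}dt$ is finite for some constant $c$.
\end{enumerate}
\end{lem}

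\begin{proof}
(K1) and (K3) are read off from \eqref{k}. For $\bar\Phi_{p,\alpha}$ and
$\Psi_\alpha$ the function $k$ decreases to $0$, so (K2) holds with $\ell=1$. For
$\Lambda_{q,\alpha}$ the beta integral gives
$K^{*\ell}(y)=y^{\ell q-1}1_{(0,\infty)}(y)/\Gamma(\ell q)$, and we take
$\ell\geq1/q$. If $\alpha=1$, then $q=1$, so in all three cases
$k(t)=k(0+)+O(t)$ as $t\downarrow0$. This gives (K4) with $c=k(0+)$.
\end{proof}

\begin{lem}\label{upper}
$\Rinf(\Phi)\subset L_\infty^{(a,2)}$.
\end{lem}

\begin{proof}
Fix a Borel set $D\subset S$ and write $(r,\infty)D=\{s\xi\colon s>r,\ \xi\in D\}$.
For a L\'evy measure $\nu$ consider the finite function
$H_\nu(u)=e^{\alpha u}\nu((e^u,\infty)D)$, $u\in\R$. The substitution $t=e^{-y}$
gives
\[
H_{U\nu}(u)=\int_\R K(y)H_\nu(u+y)\,dy .
\]
Let $\mu\in\Rinf(\Phi)$ and $H=H_{\nu_\mu}$. For each $n\geq1$ we have
$\nu_\mu=U^{\ell n}\nu_n$ with some L\'evy measure $\nu_n$. Hence
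\begin{equation}\label{H}
H(u)=\int_{\R^n}H_{\nu_n}(u+y_1+\dots+y_n)\prod_{i=1}^nJ(y_i)\,dy .
\end{equation}
Let $h>0$. If $j$ of the factors $J(y_i)$ are replaced by $J(y_i-h)$, the integral
becomes $H(u+jh)$, which is finite. Therefore
\begin{equation}\label{diff}
\begin{split}
&\sum_{j=0}^n(-1)^j\binom nj H(u+jh)\\
&\qquad=\int_{\R^n}H_{\nu_n}(u+y_1+\dots+y_n)
\prod_{i=1}^n\bigl(J(y_i)-J(y_i-h)\bigr)\,dy\;\geq\;0,
\end{split}
\end{equation}
since $J$ is increasing. Moreover, \eqref{H} with $n=1$ reads
$H(u)=\int J(y-u)H_{\nu_1}(y)\,dy$, and this tends to $0$ as $u\to\infty$ by (K2)
and dominated convergence. Apply Proposition \ref{bern} and set $r=e^u$,
$\beta=\alpha+b$. We obtain a unique measure $N_D$ on $(\alpha,\infty)$ such that
\begin{equation}\label{tail}
\nu_\mu((r,\infty)D)=\int_{(\alpha,\infty)}r^{-\beta}N_D(d\beta),\qquad r>0.
\end{equation}

It remains to put \eqref{tail} in the form \eqref{mix}. Taking $r=1$ shows that
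$N_D$ is finite, and uniqueness shows that it is countably additive in $D$. So
$N_D(d\beta)=\lambda_\beta(D)N_S(d\beta)$ by Proposition \ref{bim}. As
$\nu_\mu(\{|x|>r\})\to0$ for $r\to\infty$, the measure $N_S$ has no mass on
$\{\beta\leq0\}$. As
\[
\int N_S(d\beta)\int_0^1 2r^{1-\beta}dr=\int_0^12r\,\nu_\mu(\{|x|>r\})\,dr
=\int(|x|^2\land1)\,\nu_\mu(dx)<\infty,
\]
it has no mass on $\{\beta\geq2\}$ and it integrates $(2-\beta)^{-1}$. Thus
$\Gamma_\mu(d\beta)=\beta N_S(d\beta)$ is a measure on $(a,2)$ that integrates
$\beta^{-1}+(2-\beta)^{-1}$. By \eqref{tail}, formula \eqref{mix} holds for all
sets $(r,\infty)D$, and these sets determine a L\'evy measure.
\end{proof}

\begin{lem}\label{pre}
Let $\mu\in L_\infty^{(a,2)}$. Define $\nu_0$ by the right-hand side of \eqref{mix}
with $\Gamma_\mu(d\beta)/M(\beta)$ in place of $\Gamma_\mu(d\beta)$. Then $\nu_0$ is
the L\'evy measure of a member of $L_\infty^{(a,2)}$, and $U\nu_0=\nu_\mu$. If
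$\alpha<1$, then in addition
\begin{equation}\label{abs}
\int_0^\infty\tau(dt)\int_{\R^d}|tx|\,
\bigl|1_{\{|tx|\leq1\}}-1_{\{|x|\leq1\}}\bigr|\,\nu_0(dx)<\infty .
\end{equation}
\end{lem}

\begin{proof}
On $(a,2)$ we have $\infty>M(\beta)\geq\int(t^2\land1)\,\tau(dt)>0$. So $1/M$ is
bounded there, which proves the first assertion. Dilation by $t$ multiplies the
measure $r^{-\beta-1}dr$ by $t^\beta$. Hence $U$ multiplies the mixing measure by
$M(\beta)$, and $U\nu_0=\nu_\mu$.

Let $\alpha<1$ and fix $\delta\in(a,1)$. The region $|x|\leq1<|tx|$ contributes at
most $M(2)\int_{|x|\leq1}|x|^2\nu_0(dx)$ to \eqref{abs}. For $0<t<1$,
\[
t\int_1^{1/t}r^{-\beta}dr\leq t\int_0^{1/t}r^{-(\beta\land\delta)}dr
\leq\frac{t^\beta+t^\delta}{1-\delta}.
\]
So the other region, $|tx|\leq1<|x|$, contributes at most the finite quantity
$(1-\delta)^{-1}\int(1+M(\delta)/M(\beta))\,\Gamma_\mu(d\beta)$.
\end{proof}

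\begin{lem}\label{loc}
Let $1\leq\alpha<2$. Suppose that $\mu\in L_\infty^{(\alpha,2)}$ and $\rho\in ID$
satisfy \eqref{Anu}. Then $\rho$ has a finite mean $m$. Further, $\Phi\rho=\mu$ if
and only if $m=0$ and $\mu$ has weak mean $0$.
\end{lem}

\begin{proof}
By (K3), the density of $\tau$ is at least a positive multiple of $t^{-2}$ near
$0$. Hence $\int_0^1t\,\tau(dt)=\infty$, and $g(1/r)$ is at least a positive
multiple of $r$ for large $r$. Since
$\int g(1/|x|)\,\nu_\rho(dx)=\nu_\mu(\{|x|>1\})<\infty$, it follows that
\begin{equation}\label{first}
\int(|x|\land|x|^2)\,\nu_\rho(dx)<\infty .
\end{equation}
Thus $m$ exists, and \eqref{gam} becomes
\[
\gamma_\varepsilon=\int_\varepsilon^\infty t\,\tau(dt)
\Bigl(m-\int_{|x|>1/t}x\,\nu_\rho(dx)\Bigr).
\]
The expression in parentheses tends to $m$ as $t\downarrow0$. As
$\int_0^1t\,\tau(dt)=\infty$, the vector $\gamma_\varepsilon$ can converge only if
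$m=0$.

Assume from now on that $m=0$, and let $0<\varepsilon<1$. From $\nu_\mu=U\nu_\rho$
we get
\begin{equation}\label{key}
\gamma_\varepsilon+\int_{1<|x|\leq1/\varepsilon}x\,\nu_\mu(dx)
=\int_{\R^d}x\,w_\varepsilon(|x|)\,\nu_\rho(dx),
\end{equation}
where
\[
w_\varepsilon(r)=\int_{1/r}^{1/(\varepsilon r)}t\,\tau(dt)
-\int_{\varepsilon\lor(1/r)}^\infty t\,\tau(dt).
\]
Fubini's theorem applies to the term with $\nu_\mu$ because that integral
converges absolutely. It applies to $\gamma_\varepsilon$ by \eqref{first}, because
the second integral in $w_\varepsilon(r)$ is at most $M(2)(r\land\varepsilon^{-1})$.

We claim that \eqref{key} tends to $0$ as $\varepsilon\downarrow0$. Both integrals
in $w_\varepsilon(r)$ increase to
\[
W(r)=\int_{1/r}^\infty t\,\tau(dt)\leq M(2)\,r .
\]
Hence $w_\varepsilon(r)\to0$ and $|w_\varepsilon|\leq W$, and only an integrable
majorant is needed. If $\alpha>1$, then $|x|W(|x|)$ is one, since its
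$\nu_\rho$-integral is the finite quantity \eqref{mom}. If $\alpha=1$, then
$t\,\tau(dt)=k(t)\,t^{-1}dt$. When $k$ is replaced by $1_{(0,1)}$, both integrals in
$w_\varepsilon(r)$ equal $\log^+(r\land\varepsilon^{-1})$, and they cancel. So
$w_\varepsilon$ is unchanged when $k$ is replaced by $k-c1_{(0,1)}$, and (K4) gives
$|w_\varepsilon|\leq2\kappa$. The majorant $|x|\min\{2\kappa,M(2)|x|\}$ is
integrable by \eqref{first}. This proves the claim.

Consequently $\gamma_\varepsilon\to\gamma_\mu$ if and only if
$\gamma_\mu+\int_{1<|x|\leq1/\varepsilon}x\,\nu_\mu(dx)\to0$. The lemma now follows
from Proposition \ref{trip} and \eqref{wm}.
\end{proof}

\noindent {\it Proof of Theorem \ref{main}}.
Let $\mathcal C$ be $L_\infty^{(a,2)}$ if $\alpha<1$, and the set of its members
with weak mean $0$ if $\alpha\geq1$. In view of \eqref{mom}, this is the class named
in the theorem in each of the four cases. Lemmas \ref{upper} and \ref{loc} give
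$\Rinf(\Phi)\subset\mathcal C$.

For the reverse inclusion it suffices to write every $\mu\in\mathcal C$ as
$\Phi\rho$ with $\rho\in\mathcal C$, since induction then gives
$\mathcal C\subset\mathfrak R(\Phi^n)$ for all $n$. Let $\rho$ have the triplet
$(A_\mu/M(2),\nu_0,\gamma_\rho)$, with $\nu_0$ from Lemma \ref{pre} and
$\gamma_\rho$ still to be chosen. Then $\rho\in L_\infty^{(a,2)}$ and \eqref{Anu}
holds.

{\it Case 1} ($\alpha<1$). By \eqref{abs}, $\gamma_\varepsilon$ converges to
$M(1)\gamma_\rho+v$ for a vector $v$ that does not depend on $\gamma_\rho$. Here
$0<M(1)<\infty$. Take $\gamma_\rho=(\gamma_\mu-v)/M(1)$. Then $\rho\in\mathcal C$,
and $\Phi\rho=\mu$ by Proposition \ref{trip}.

{\it Case 2} ($\alpha\geq1$). By Lemma \ref{loc}, $\rho$ has a finite mean. Take
$\gamma_\rho$ so that this mean is $0$. Then $\rho\in\mathcal C$, and
$\Phi\rho=\mu$ by the same lemma.
\qed

\section{Some further examples}

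After Lemma \ref{ker}, the proof used only (K1)--(K4). The description (i)--(iv)
therefore holds for the two families below. They include cases that Sato (2011)
left open and that are among those announced by Zhao (2026), so we claim no
priority for the conclusions.

\begin{ex}
Let $k(t)=\exp(-t^\theta)$ with $\theta>0$, and let $\alpha<2$. This gives the
mapping $\Psi_{\alpha,\theta}$, whose limit class Maejima and Ueda (2010) found for
$\alpha\notin\{1+n\theta\colon n=0,1,\ldots\}$. Properties (K1)--(K4) hold with
$\ell=1$ and $c=1$, so no value of $\alpha$ has to be excluded.
\end{ex}

\begin{ex}
Consider $\bar\Phi_{p,\alpha}$ with $0<p<1$ and $\alpha<2$. The singularity of $k$
at $1$ is integrable, so (K1), (K3), and (K4) hold as before. For $y>0$ we have
$K(y)=y^{p-1}V(y)$, where $V(y)=\Gamma(p)^{-1}(y/(1-e^{-y}))^{1-p}$ is increasing.
Hence
\[
K^{*\ell}(y)=y^{\ell p-1}\int\prod_{i=1}^\ell s_i^{p-1}V(ys_i)\;ds_1\cdots ds_{\ell-1},
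\qquad y>0,
\]
the integral being over positive $s_1,\dots,s_\ell$ with sum $1$. For $y\leq0$ we
have $K^{*\ell}(y)=0$. Thus (K2) holds for any $\ell\geq1/p$.
\end{ex}

\section{Concluding remarks}

Formula \eqref{mix} served only to specify the classes in the statement, and no
previously known limit of ranges entered the proof. In particular, the argument
for $\bar\Phi_{1,0}$ derives again the classical representation of the limit class
for $f(s)=e^{-s}$.

The assumption $q=1$ at $\alpha=1$ is needed only for (K3) and (K4), which concern
the location parameter. Lemma \ref{upper} gives
$\Rinf(\Lambda_{q,1})\subset L_\infty^{(1,2)}$ for every $q>0$. For $q\neq1$, a case
outside Theorem \ref{main}, property (K4) fails and our argument does not determine
the condition on $\gamma_\mu$.

\end{document}
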